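# Sharp instrumental variable bounds on the causal hazard ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** A binary instrument is known to identify the hazard ratio of a marginal structural Cox model when it does not interact additively with the unmeasured confounders in the treatment model. We remove this assumption and determine, for every distribution of the observed data, exactly which hazard ratios remain possible. We do the same under any given bound on the interaction, recovering the known result when the bound allows none. For a class of distributions that includes all those generated under no interaction or under monotonicity, the identified set is a compact interval. Its end points solve one convex equation or are given by explicit inequalities, which yields a necessary and sufficient condition for point identification. Outside this class the set can be disconnected. The assumption of independent censoring can also be removed. For randomized trials, a forward recursion gives confidence intervals with finite-sample coverage.

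**Keywords:** Cox model; Instrumental variable; Partial identification; Sensitivity analysis; Unmeasured confounding

## 1 Introduction

The hazard ratio of a marginal structural Cox model (Hernán et al., 2000) compares the survival of a whole population under two treatments. When some confounders are unmeasured, covariate adjustment does not recover it, and it is natural to turn to an instrumental variable.

Wang et al. (2023a) proved that a binary instrument identifies this ratio, provided that its effect on the probability of treatment does not vary with the unmeasured confounders. This condition is demanding. In a trial whose control group has no access to treatment, it says that the confounders do not predict who accepts treatment, so that there is no unmeasured confounding to begin with. O'Malley et al. (2023) questioned the condition, and the rejoinder of Wang et al. (2023b) left a sensitivity analysis to future work.

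In this paper we find the exact identified set without the no-interaction condition. Our result covers arbitrary covariates, right censoring and every bound on the interaction, and requires neither monotonicity nor instrumental relevance. The data bound the distribution of each potential outcome from below. For each candidate hazard ratio, there is a smallest cumulative baseline hazard that accounts for the resulting failures in both arms. The candidate is feasible exactly when this hazard leaves enough survivors. The criterion is convex in the log hazard ratio, and it can be estimated by a simple recursion.

Other work on the population hazard ratio retains an assumption that gives point identification. Baer et al. (2023) developed an augmented estimator under the no-interaction condition, and Cui et al. (2023) extended the approach to time-varying treatments. Tedesco et al. (2025) assumed rank invariance instead. Kianian et al. (2021) avoided such restrictions by changing the target to the hazard ratio among compliers.

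Our approach belongs to the literature on bounds initiated by Manski (1990) and Balke and Pearl (1997). The closest result is that of Kitagawa (2021), who characterized the potential outcome distributions compatible with a binary instrument. Our Lemma S1 is a conditional version of that characterization, with a bound on the interaction added. Olivas-Martinez and Tchetgen Tchetgen (2026) gave sharp instrumental variable bounds on means under a bound on confounding. Willems et al. (2025) bounded Cox coefficients under dependent censoring, without an instrument, using the pointwise bounds of Peterson (1976). Proportional hazards link the two potential outcome distributions at all times simultaneously, and to our knowledge the resulting identified set has not been determined before.

## 2 Background

### 2.1 Framework and notation

Let $Z$ be a binary instrument, $D$ a binary treatment, $X$ measured covariates and $U$ unmeasured ones. All variables take values in standard Borel spaces. Under treatment $d$, a subject has failure time $T(d)$ and censoring time $C(d)\in[0,\tau]$, where $\tau$ is the end of follow-up. Put
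$$Y(d)=\min\{T(d),C(d)\},\qquad \Delta(d)=I\{T(d)\le C(d)\},\qquad W(d)=(Y(d),\Delta(d)).$$
We observe $(X,Z,D,W)$, where $W=(Y,\Delta)=W(D)$, and denote its law by $P$. The marginal structural Cox model is
$$P\{T(d)>t\}=\exp\{-\theta^d\Lambda(t)\},\qquad \theta=e^\psi,\qquad \Lambda(t)=\int_0^t\lambda(s)\,ds,\tag{1}$$
with $\lambda\ge0$ unspecified. The target is the log hazard ratio $\psi$.

Throughout, $0<P(Z=1\mid X)<1$ almost surely, and the observed failure times have a density, as (1) requires. We also assume that $P(\Delta=1,D=d)>0$ and $P(Y=\tau,\Delta=0,D=d)>0$ for $d=0,1$. Proposition 3 removes these last conditions. Write
$$\delta(X,U)=P(D=1\mid Z=1,X,U)-P(D=1\mid Z=0,X,U),$$
and define $\delta(X)$ in the same way without conditioning on $U$. We number the assumptions as in Wang et al. (2023a).

**Assumption 1.** $Z\perp\!\!\!\perp U\mid X$.

**Assumption 2.** $\delta(X)\ne0$ almost surely.

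**Assumption 3.** $(T(d),C(d))\perp\!\!\!\perp(D,Z)\mid X,U$ for $d=0,1$.

**Assumption 4.** $T(d)\perp\!\!\!\perp C(d)$ for $d=0,1$.

**Assumption 5.** $\delta(X,U)=\delta(X)$ almost surely.

### 2.2 Identification under no interaction

Let $Q_d$ be the law of $W(d)$. Under Assumptions 1–5, the weights of Wang and Tchetgen Tchetgen (2018) identify $Q_0$ and $Q_1$. Theorems 1 and 2 of Wang et al. (2023a) deduce that $\psi$ is identified. Their closed form can be written as
$$e^\psi=\frac{J_1(Q)}{J_0(Q)},\qquad J_d(Q)=(Q_0\otimes Q_1)\{\Delta(d)=1,\ Y(1-d)\ge Y(d)\}.\tag{2}$$
This identity holds under (1) and Assumption 4, because
$$J_d(Q)=\theta^d\int_0^\tau\lambda(t)\,Q_0(Y\ge t)\,Q_1(Y\ge t)\,dt .$$
Without Assumption 5, the weights recover the outcome laws in a population reweighted by $\delta(X,U)/\delta(X)$, to which model (1) need not apply.

## 3 Identification and estimation without the no-interaction assumption

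### 3.1 The identified set

We replace Assumption 5 by a bound that may be taken to be vacuous. Following Tan (2006), we state it at the level of the potential outcome. Let $\delta_d=E\{\delta(X,U)\mid X,W(d)\}$ and fix $\Gamma\in[1,\infty]$.

**Assumption 5$_\Gamma$.** $|\delta_d|\le\Gamma|\delta(X)|$ almost surely for $d=0,1$. For $\Gamma=\infty$, nothing is assumed.

Since $E(\delta_d\mid X)=\delta(X)$, the case $\Gamma=1$ says that $\delta_d=\delta(X)$. This is implied by Assumption 5 and resembles the weakened conditions of Cui and Tchetgen Tchetgen (2021).

The *identified set* $\Psi_\Gamma$ consists of all $\psi$ for which some joint law reproduces $P$ and satisfies (1) and Assumptions 1, 3, 4 and 5$_\Gamma$. Assumption 2 is not imposed.

We first describe what the data reveal about $Q_d$. For measures, let $\vee$ and $\wedge$ denote the maximum and minimum of densities, and let $\|\cdot\|$ denote total mass. Define
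$$P^x_{dz}(A)=P(W\in A,D=d\mid Z=z,X=x),$$
$$\overline P_d^x=P^x_{d0}\vee P^x_{d1},\qquad \underline P_d^x=P^x_{d0}\wedge P^x_{d1},\qquad V_d^x=\overline P_d^x-\underline P_d^x,$$
$$e_d(x)=\tfrac12\big(\|V_{1-d}^x\|-\|V_d^x\|\big)_+ .$$
For a pair of kernels $B=(B_0^x,B_1^x)$, put
$$G_d^{B,x}=(\overline P_d^x+B_d^x)\vee\frac{V_d^x}{\Gamma|\delta(x)|},\qquad G_d^B=E\,G_d^{B,X}.\tag{3}$$
The fraction is omitted if $\Gamma=\infty$. Otherwise, when $\delta(x)=0$, it is zero if $V_d^x=0$ and has infinite mass if not. We call $B$ *admissible* if, for $d=0,1$ and almost every $x$,
$$0\le B_d^x\le\underline P_d^x,\qquad \|B_d^x\|=e_d(x),\qquad \|G_d^{B,x}\|\le1 .$$
The measure $G_d^B$ will be a lower bound on $Q_d$. The term $B$ accounts for defiers whose presence is visible in only one treatment arm.

We next bring in the Cox model. Let $G=(G_0^B,G_1^B)$ for an admissible $B$. The failure part of $G_d$ has a density $g_d$ that is not almost everywhere zero. Its censoring part $G_d^c$ is a measure on $[0,\tau]$ with an atom at $\tau$. For a candidate $\psi$ and a measurable $L:[0,\tau]\to[0,\infty]$, define
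$$m_d[L](t)=\int_{[0,t)}e^{\theta^dL(s)}\,G_d^c(ds),\qquad h_d[L](t)=\frac{g_d(t)\,e^{\theta^dL(t)}}{\theta^d\{1-m_d[L](t)\}_+}.$$
Here $h_d=0$ where $g_d=0$, and a positive number divided by zero is $\infty$. If $L$ were the cumulative baseline hazard, $m_d[L](t)$ would be the least possible value of $P\{C(d)<t\}$. Likewise, $h_d[L]$ would be the least baseline hazard that accounts for the failures in arm $d$. One baseline hazard must serve both arms, which leads to the equation
$$L(t)=\mathcal T L(t):=\int_0^t\max\{h_0[L](s),h_1[L](s)\}\,ds.\tag{4}$$
The map $\mathcal T$ is monotone, so its iterates starting from $L=0$ increase to the smallest solution $\Lambda_\psi$ of (4). Put
$$M_d(\psi)=\int_{[0,\tau]}e^{\theta^d\Lambda_\psi(t)}\,G_d^c(dt),\qquad M=\max(M_0,M_1),\qquad \mathcal I(G)=\{\psi:M(\psi)\le1\}.$$

**Theorem 1.** For every observed law $P$ and every $\Gamma\in[1,\infty]$,
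$$\Psi_\Gamma=\bigcup_{B\text{ admissible}}\mathcal I(G^B).$$

In particular, the right side is empty exactly when the data refute the model. All proofs are in the Supplementary Material.

**Remark 1.** Assumption 4 allows censoring to depend on $(X,U)$. One may prefer to assume $C(d)\perp\!\!\!\perp(T(d),X,U)$. Inverse probability of censoring weighting then identifies the law $P^\tau$ that would be observed if $C(d)\equiv\tau$, and the identified set without Assumption 5 is $\Psi_\infty$ computed from $P^\tau$. Indeed, the models that our proof constructs for $P^\tau$ have $C(d)\equiv\tau$, and the true censoring can be added to them independently.

### 3.2 The bounds as roots of a scalar equation

Call $P$ *balanced* if $\|V_0^X\|=\|V_1^X\|$ almost surely. In that case only $B=0$ can be admissible, and if it is, then
$$\Psi_\Gamma=\mathcal I(G^0).$$
By (S1) below, $P$ is balanced whenever it arises under Assumptions 1 and 3 with $\delta(X,U)$ not changing sign given $X$, since both masses then equal $|\delta(X)|$. This covers every law generated under Assumption 5 or under monotonicity.

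**Theorem 2.** Let $G=G^B$ for an admissible $B$.

(i) The function $M$ is convex, and $\mathcal I(G)$ is a compact interval, possibly empty.

(ii) If $\|G_0\|<1$ and $\|G_1\|<1$, the solutions of $M(\psi)=1$ are exactly the end points of $\mathcal I(G)$. Thus $\mathcal I(G)$ is a single point if and only if $\min M=1$.

(iii) If $\|G_0\|=1$, let $\lambda^*(t)=g_0(t)/G_0(Y\ge t)$ and $\Lambda^*(t)=\int_0^t\lambda^*$. Then $\psi\in\mathcal I(G)$ if and only if
$$h_1[\Lambda^*]\le\lambda^*\ \text{ almost everywhere},\qquad \int_{[0,\tau]}e^{\theta\Lambda^*}dG_1^c\le1 .$$
The case $\|G_1\|=1$ follows by exchanging the treatment labels.

Part (iii) applies to trials in which the control group has no access to treatment.

These results have three further consequences. First, they recover the theorem of Wang et al. (2023a) and show how fast point identification is lost when an interaction is allowed.

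**Proposition 1.** Suppose that $P$ is generated by (1), with parameters $(\psi_0,\Lambda)$, under Assumptions 1–4 and 5$_1$.

(i) $\Psi_1=\{\psi_0\}$, and $\sup_{\psi\in\Psi_\Gamma}|\psi-\psi_0|=O(\Gamma-1)$ as $\Gamma\downarrow1$.

(ii) Suppose also that $P(D=1\mid Z,X,U)\le1-\epsilon$ for some $\epsilon>0$, and put $\rho=\max(1-\epsilon,1/\Gamma)$. Then $\Psi_\Gamma$ contains every $\psi$ with
$$\rho e^{\psi_0}\le e^\psi\le e^{\psi_0}+\log(1/\rho)/\Lambda(\tau).$$

Under (ii), no $\Gamma>1$ preserves point identification, and the width of $\Psi_\Gamma$ is exactly of order $\Gamma-1$ near $\Gamma=1$.

Second, Assumption 4 can be removed. Let $\widetilde\Lambda_\psi$ be the smallest solution of (4) with $m_0$ and $m_1$ replaced by zero, and put $s_d(t)=e^{\theta^d\widetilde\Lambda_\psi(t)}G_d(Y\ge t)$.

**Proposition 2.** Without Assumption 4, Theorem 1 holds with $\mathcal I(G)$ replaced by the set of $\psi$ such that, for $d=0,1$:

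- $s_d(t)\le1$ for every $t\in[0,\tau]$;
- $s_d(t)<1$ for $G_d^c$-almost every $t$ that is not an atom of $G_d^c$.

This set is an interval.

With $\Gamma=\infty$, Proposition 2 uses only model (1) and Assumptions 1 and 3.

Third, follow-up need not be bounded.

**Proposition 3.** Let $\tau=\infty$, allow $T(d)$ and $C(d)$ to be infinite, and record $Y=\infty$ as censored. Drop the conditions $P(\Delta=1,D=d)>0$ and $P(Y=\tau,\Delta=0,D=d)>0$. Then Theorem 1 holds if we add to the definition of $\mathcal I(G)$ the requirement that $\Lambda_\psi(Y)<\infty$ almost everywhere under $G_0+G_1$. The resulting set is an interval.

### 3.3 Estimation

Although (4) involves densities, they need not be estimated. Suppose that $\Psi_\Gamma$ is nonempty, and let $G=G^0$. Choose $0=t_0<\dots<t_k=\tau$, with cells $E_j=[t_{j-1},t_j)$ for $j\le k$ and $E_{k+1}=\{\tau\}$. Let $a_{dj}\ge0$ estimate $G_d(E_j\times\{1\})$ for $j\le k$, and let $c_{dj}\ge0$ estimate $G_d(E_j\times\{0\})$ for $j\le k+1$. Starting from $\ell_0=\mu_{d0}=0$, compute
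$$\ell_j=\ell_{j-1}+\max_{d}\frac{a_{dj}\,e^{\theta^d\ell_{j-1}}}{\theta^d(1-\mu_{d,j-1})_+},\qquad \mu_{dj}=\mu_{d,j-1}+c_{dj}\,e^{\theta^d\ell_{j-1}},\tag{5}$$
where a term with $a_{dj}=0$ or $c_{dj}=0$ is zero. Define
$$\widehat{\mathcal I}=\{\psi:\mu_{0,k+1}\le1,\ \mu_{1,k+1}\le1\}.$$

**Theorem 3.** The set $\widehat{\mathcal I}$ is a closed interval.

(i) If none of the estimates $a_{dj},c_{dj}$ exceeds its target, then $\Psi_\Gamma\subseteq\mathcal I(G)\subseteq\widehat{\mathcal I}$.

(ii) If the mesh tends to zero and the sum of the absolute errors of these estimates tends to zero in probability, then $\sup_{\psi\in\widehat{\mathcal I}}\operatorname{dist}\{\psi,\mathcal I(G)\}\to0$ in probability.

For example, take $\Gamma=\infty$ and $n$ independent subjects from a trial with known assignment probabilities $f(z\mid x)\ge\epsilon$. Estimate $G_d(A)$ by
$$\left[\frac1n\sum_{i=1}^n\frac{I(Z_i=D_i=d,\ W_i\in A)}{f(Z_i\mid X_i)}-\frac1\epsilon\sqrt{\frac{\log\{(4k+2)/\alpha\}}{2n}}\right]_+ .$$
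The average has mean $EP_{dd}^X(A)\le G_d(A)$. By Hoeffding's inequality, $\widehat{\mathcal I}$ therefore covers all of $\Psi_\infty$ with probability at least $1-\alpha$, for every $n$.

If $\delta(X,U)\ge0$, the mean equals $G_d(A)$ and the total error is $O_p\{k(\log k/n)^{1/2}\}$. Part (ii) then applies whenever the mesh and $k^2\log k/n$ tend to zero, so that $\widehat{\mathcal I}$ is asymptotically no wider than the identified set.

## 4 Examples

**Example 1 (Point identification with an arbitrarily weak instrument).** Take no covariates and $C(d)\equiv\tau$. Let $T(0)$ and $T(1)$ be exponential with rates $1$ and $\theta_0>1/\tau$. Put $U=(T(0),T(1))$ and
$$P(D=1\mid Z=z,U)=z\,\pi\{T(1)\},$$
where $\pi:[0,\infty)\to(0,1]$ is continuous and $\pi(1/\theta_0)=1$. Assumption 5 fails unless $\pi\equiv1$.

By Theorem 2(iii), a feasible $\theta$ satisfies $\theta e^{-\theta t}\ge\pi(t)\theta_0e^{-\theta_0t}$ on $[0,\tau]$. At $t=1/\theta_0$ this gives $\log(\theta/\theta_0)\ge\theta/\theta_0-1$, which forces $\theta=\theta_0$. Hence $\Psi_\infty=\{\log\theta_0\}$.

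The compliance rate $E\pi\{T(1)\}$ can be arbitrarily small. The usual instrumental variable bounds on $P\{T(1)>t\}$ have width $1-E\pi\{T(1)\}$, and so are nearly vacuous. The identified set therefore cannot be obtained by combining pointwise bounds on the survival curves.

**Example 2 (A disconnected identified set).** Let $t_1=\log(6/5)$, $\tau=\log(7/5)$, $\eta=0.01$ and $\epsilon=0.18$. Let $F_r$ be the law of $W$ when $T$ is exponential with rate $r$ and $C=\tau$. Let $\nu$ be the measure equal to $F_5$ on $A_1=[0,t_1]\times\{1\}$, to $F_3$ on $A_2=\{(\tau,0)\}$, and to zero elsewhere. Put $p=\|\nu\|/2\approx0.481$.

Let $o$ be the point mass at $(0,0)$. Partition the outcome space into sets $H_0,H_1$ with $F_4(H_z)=1/2$, which is possible because the only atom of $F_4$ has mass below $1/2$. Take $X$ binary with $P(X=1)=\eta$, let $Z$ be an independent fair coin, and set
$$P^0_{00}=F_4,\qquad P^0_{11}=o,\qquad P^0_{01}=P^0_{10}=0,$$
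$$P^1_{10}=P^1_{11}=\nu/2,\qquad P^1_{0z}=(1-2p+\epsilon)F_4+2(p-\epsilon)F_4(\cdot\cap H_z).$$
Section S7 shows that $\Psi_\infty$ contains $\log(3/4)$ and $\log(5/4)$, but not $0$. These data rule out a null effect and yet leave its sign undetermined. The union in Theorem 1 therefore cannot in general be replaced by an interval.

## 5 Discussion

We have determined what a binary instrument reveals about the marginal causal hazard ratio when its interaction with the confounders is bounded or unrestricted. Three questions remain open.

First, for unbalanced laws the exact set involves a search over $B$, and we do not give an efficient algorithm for it. The interval $\mathcal I(G^0)$ remains a valid outer bound. Second, our sets are also valid under the stronger restriction $|\delta(X,U)|\le\Gamma|\delta(X)|$, but we do not claim that they are sharp under it for $1<\Gamma<\infty$. Third, Theorem 3 gives coverage and consistency, but no rate of convergence for the end points.

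# Supplementary Material

## S1 Proof of Theorem 1

The first lemma deals with the instrument and the second with the Cox model. Operations on kernels are carried out on jointly measurable densities, so they preserve measurability in $x$.

**Lemma S1.** Suppose that a joint law reproduces $P$ and satisfies Assumptions 1, 3 and 5$_\Gamma$. Then the conditional laws $Q_d^x$ of $W(d)$ given $X=x$ satisfy $Q_d^x\ge G_d^{B,x}$ for some admissible $B$.

Conversely, let $Q_d^x\ge G_d^{B,x}$ be probability kernels, with $B$ admissible. Then they are the conditional laws of $W(d)$ in a model that reproduces $P$, satisfies Assumptions 1 and 5$_\Gamma$, and has $W(0),W(1)$ as components of $U$.

*Proof.* We condition on $X=x$ and suppress it. Let $\pi_{dz}=P(D=d\mid Z=z,X,U)$. Assumptions 1 and 3 give $P_{dz}(A)=E[\pi_{dz}I\{W(d)\in A\}]$. Hence
$$dP_{d1}-dP_{d0}=(2d-1)\,\delta_d\,dQ_d,\qquad dV_d=|\delta_d|\,dQ_d.\tag{S1}$$
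Assumption 5$_\Gamma$ is therefore equivalent to $Q_d\ge V_d/(\Gamma|\delta|)$ for $d=0,1$.

Define $N_d(A)=E[\min_z\pi_{dz}\,I\{W(d)\in A\}]$, so that $N_d\le\underline P_d$. Since $\pi_{d0}+\pi_{d1}-\min_z\pi_{dz}\le1$,
$$Q_d\ge P_{d0}+P_{d1}-N_d=\overline P_d+(\underline P_d-N_d).$$
Let $v=E|\delta(X,U)|$. The identity $a+b=2\min(a,b)+|a-b|$ gives
$$2\|N_d\|+v=\|P_{d0}\|+\|P_{d1}\|=2\|\underline P_d\|+\|V_d\|.$$
Thus $\|\underline P_d-N_d\|=(v-\|V_d\|)/2$. This is nonnegative for both values of $d$, so $v\ge\|V_{1-d}\|$ and $\|\underline P_d-N_d\|\ge e_d$. Take $B_d$ to be the multiple of $\underline P_d-N_d$ with mass $e_d$. Then $G_d^B\le Q_d$, and $B$ is admissible.

For the converse, now put $v=\max_d\|V_d\|$ and $N_d=\underline P_d-B_d$. Since $\|B_d\|=(v-\|V_d\|)/2$,
$$\|N_d\|=\tfrac12(\|P_{d0}\|+\|P_{d1}\|-v),\qquad \|N_0\|+\|N_1\|=1-v.$$
The measure $R_d=Q_d-\overline P_d-B_d=Q_d-P_{d0}-P_{d1}+N_d$ is nonnegative. Its mass is $1-v-\|N_d\|=\|N_{1-d}\|$. In each row of the following table, both measures are therefore nonnegative and have the stated mass.

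| $(D_0,D_1)$ | Mass | Measure for $W(0)$ | Measure for $W(1)$ |
|---|---|---|---|
| $(0,0)$ | $\lVert N_0\rVert$ | $N_0$ | $R_1$ |
| $(1,1)$ | $\lVert N_1\rVert$ | $R_0$ | $N_1$ |
| $(0,1)$ | $(v+\delta)/2$ | $P_{00}-N_0$ | $P_{11}-N_1$ |
| $(1,0)$ | $(v-\delta)/2$ | $P_{01}-N_0$ | $P_{10}-N_1$ |

Draw a row with these probabilities, and draw $W(0)$ and $W(1)$ independently from its normalized measures. Set $U=(D_0,D_1,W(0),W(1))$. Draw $Z$ independently from its observed conditional law, and set $D=D_Z$.

The last two columns sum to $Q_0$ and $Q_1$. The entries for $W(d)$ in the rows with $D_z=d$ sum to $P_{dz}$, so the model reproduces $P$. Assumption 5$_\Gamma$ follows from (S1). ∎

**Lemma S2.** Fix $\psi$ and $G$. For a given $\Lambda$, there are censoring laws for which (1) and Assumption 4 yield $Q_d\ge G_d$, $d=0,1$, if and only if
$$\lambda\ge h_d[\Lambda]\ \text{ almost everywhere},\qquad \int_{[0,\tau]}e^{\theta^d\Lambda}\,dG_d^c\le1\qquad(d=0,1).\tag{S2}$$
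Some $\Lambda$ satisfies (S2) if and only if $M(\psi)\le1$.

*Proof.* Either side of the first equivalence forces $\Lambda(\tau)<\infty$, because $G_d^c$ has an atom at $\tau$. Let $K_d$ be the law of $C(d)$. Then $Q_d$ has
$$\text{failure density }\ \theta^d\lambda(t)e^{-\theta^d\Lambda(t)}K_d[t,\tau],\qquad\text{censoring part }\ e^{-\theta^d\Lambda(t)}K_d(dt).\tag{S3}$$
The censoring part dominates $G_d^c$ exactly when $K_d\ge e^{\theta^d\Lambda}G_d^c$. This is possible exactly when the integral in (S2) is at most one, and it implies $K_d[t,\tau]\le1-m_d[\Lambda](t)$. Equality holds for all $t$ if we take $K_d$ to be $e^{\theta^d\Lambda}G_d^c$ plus the remaining mass at $\tau$. Comparing the failure densities proves the first assertion.

Since $\mathcal T$ is monotone, induction on its iterates gives
$$L\ge\mathcal TL\quad\Longrightarrow\quad L\ge\Lambda_\psi.\tag{S4}$$
If (S2) holds, then $\Lambda\ge\mathcal T\Lambda$, so $\Lambda\ge\Lambda_\psi$ and $M(\psi)\le1$.

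Conversely, monotone convergence gives $\Lambda_\psi=\mathcal T\Lambda_\psi$. If $M(\psi)\le1$, then $\Lambda_\psi(\tau)<\infty$. Hence $\Lambda_\psi$ is absolutely continuous, with derivative $\lambda_\psi=\max_dh_d[\Lambda_\psi]$, and satisfies (S2). We extend it beyond $\tau$ with unit hazard. ∎

We now prove the theorem. If $\psi\in\Psi_\Gamma$, averaging Lemma S1 over $X$ gives $Q_d\ge G_d^B$ for an admissible $B$. Lemma S2 then gives $\psi\in\mathcal I(G^B)$.

Conversely, let $\psi\in\mathcal I(G^B)$. Lemma S2 supplies laws of $(T(d),C(d))$ that satisfy (1) and Assumption 4 and have $Q_d\ge G_d^B$. Define
$$Q_d^x=G_d^{B,x}+\frac{1-\|G_d^{B,x}\|}{1-\|G_d^B\|}\,(Q_d-G_d^B),$$
omitting the second term if $\|G_d^B\|=1$. These are probability kernels with average $Q_d$. Apply the converse part of Lemma S1 to them.

Finally, draw $(T(d),C(d))$ from its conditional law given $W(d)$, using independent randomization, and append it to $U$. This gives $(T(d),C(d))$ its required marginal law and preserves Assumptions 1 and 5$_\Gamma$. Assumption 3 holds because the potential outcomes are components of $U$. Hence $\psi\in\Psi_\Gamma$. ∎

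## S2 Proof of Theorem 2

**Part (i).** Let $\mathcal C$ be the class of lower semicontinuous functions $\phi:\mathbb R\to[0,\infty]$ such that
$$\phi\{a\psi+(1-a)\psi'\}\le\phi(\psi)^a\phi(\psi')^{1-a}$$
whenever $0<a<1$ and $\phi(\psi),\phi(\psi')$ are finite. Members of $\mathcal C$ are convex. The class is closed under the following operations:

- multiplication by a nonnegative constant or by $e^{\pm\psi}$;
- powers, and products of members that are at least one;
- maxima and increasing limits;
- sums and integrals, by Hölder's inequality and Fatou's lemma;
- $\phi\mapsto e^\phi$, since $\phi$ is convex;
- $\phi\mapsto1/(1-\phi)_+=\sum_{r\ge0}\phi^r$.

By induction, every iterate of $\mathcal T$ starting from zero, evaluated at a fixed $t$, belongs to $\mathcal C$ as a function of $\psi$. So do $\Lambda_\psi(t)$, $m_d[\Lambda_\psi](t)$, $\lambda_\psi(t)$, $M_d$ and $M$. Hence $M$ is convex and $\mathcal I(G)$ is a closed interval.

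Since $\Lambda_\psi(\tau)\ge\theta^{-d}\int g_d$ for each $d$,
$$M_0(\psi)\ge G_0^c\{\tau\}\exp\Big(\theta^{-1}\!\int g_1\Big),\qquad M_1(\psi)\ge G_1^c\{\tau\}\exp\Big(\theta\!\int g_0\Big).$$
The interval is therefore bounded.

**Part (ii).** We first show that if $M(\psi)<1$, then $\psi$ is an interior point of $\mathcal I(G)$. Use primes for quantities computed at $\psi'$, and put $\epsilon=|\psi'-\psi|$.

Suppose that $\epsilon$ is small and that $L\ge\Lambda_\psi$ is uniformly close to $\Lambda_\psi$. The denominators in $h_d'[L]$ are then bounded away from zero. By the mean value theorem there is a constant $\kappa$ such that
$$h_d'[L](t)-h_d[\Lambda_\psi](t)\le\kappa\,(g_0+g_1)(t)\Big\{\epsilon+\sup_{s\le t}(L-\Lambda_\psi)(s)\Big\}.$$
Take $L=\Lambda_\psi+\epsilon(e^{\kappa H}-1)$, where $H(t)=\int_0^t(g_0+g_1)$. For small $\epsilon$,
$$\mathcal T'L(t)\le\Lambda_\psi(t)+\epsilon\int_0^t\kappa e^{\kappa H}dH=L(t).$$
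By (S4), $\Lambda_{\psi'}\le L$, so $M(\psi')<1$ for small $\epsilon$. Consequently $M=1$ at the end points of $\mathcal I(G)$.

It remains to show that $M<1$ at interior points. Suppose that $M_0=1$ at an interior point. Convexity gives $M_0\equiv1$ on $\mathcal I(G)$. We use the following observation: if two members of $\mathcal C$ have a constant finite sum on an interval, then both are constant there. Indeed, both must be affine, and a nonconstant positive affine function has a strictly concave logarithm.

Splitting off the atom at $\tau$ in $M_0$ shows that $\Lambda_\psi(\tau)$ is constant on $\mathcal I(G)$. Writing $\Lambda_\psi(\tau)=\int_0^t\lambda_\psi+\int_t^\tau\lambda_\psi$ then shows the same for every $\Lambda_\psi(t)$. Call the common function $\Lambda$, and its derivative $\lambda$.

The function $h_0[\Lambda]$ does not depend on $\psi$. For almost every $t$ with $\lambda(t)>h_0[\Lambda](t)$, we have $\Lambda(t)>0$, $g_1(t)>0$, and $h_1[\Lambda](t)=\lambda(t)$ at three fixed distinct values of $\psi$. This is impossible, because
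$$\log h_1[\Lambda](t)=\log g_1(t)+e^\psi\Lambda(t)-\psi-\log\{1-m_1[\Lambda](t)\}$$
is then strictly convex in $\psi$. Thus $\lambda=h_0[\Lambda]$ almost everywhere.

Together with $M_0=1$, this shows that the law (S3) constructed in Lemma S2 satisfies $Q_0=G_0$. That contradicts $\|G_0\|<1$. Exchanging the treatment labels replaces $(\psi,\Lambda_\psi)$ by $(-\psi,\theta\Lambda_\psi)$, so the same argument applies to $M_1$.

**Part (iii).** If $\|G_0\|=1$, then $Q_0\ge G_0$ forces $Q_0=G_0$, and (S3) gives $\lambda=\lambda^*$. Conversely, integration by parts gives
$$e^{\Lambda^*(t)}G_0(Y\ge t)=1-m_0[\Lambda^*](t),\qquad\int_{[0,\tau]}e^{\Lambda^*}dG_0^c=1.$$
Hence $\Lambda^*$ satisfies (S2) for $d=0$. The stated conditions are (S2) for $d=1$. ∎

## S3 Proof of Proposition 1

Let $Q_d^x$ and $Q_d$ be the true laws. By (S1), $V_d^x=|\delta(x)|Q_d^x$. Thus $P$ is balanced, $B=0$ is admissible, and
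$$Q_d/\Gamma\le G_d^0\le Q_d.$$
For any $\psi\in\Psi_\Gamma$, the corresponding laws $Q_d'$ dominate $G_d^0$, so $Q_0'\otimes Q_1'\ge\Gamma^{-2}Q_0\otimes Q_1$. It follows that $|J_d(Q')-J_d(Q)|\le1-\Gamma^{-2}$. Since $J_d(Q)>0$, part (i) follows from (2).

Under the condition in (ii), $\overline P_1^x\le(1-\epsilon)Q_1^x$, so $G_1^0\le\rho Q_1$. Keep $\Lambda$ and the censoring laws fixed, and replace $\theta_0=e^{\psi_0}$ by $\theta$. This leaves $Q_0$ unchanged. By (S3), it changes $Q_1$ to a law with
$$\frac{dQ_1'}{dQ_1}=(\theta/\theta_0)^\Delta\exp\{-(\theta-\theta_0)\Lambda(Y)\}.$$
This ratio is at least $\rho$ throughout the stated range. Lemma S2 and Theorem 1 complete the proof. ∎

## S4 Proof of Proposition 2

Lemma S1 does not use Assumption 4, so we need only replace Lemma S2.

*Necessity.* Suppose that (1) holds and $Q_d\ge G_d$. The density of $T(d)$ dominates $g_d$ for both $d$, so the analogue of (S4) gives $\Lambda\ge\widetilde\Lambda_\psi$. Also,
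$$G_d(Y\ge t)\le P\{Y(d)\ge t\}=e^{-\theta^d\Lambda(t)}-P\{C(d)<t\le T(d)\}.$$
Hence $s_d\le1$, with equality possible only on the set $\mathcal N$ of $t$ where the last probability vanishes.

Almost surely, the open interval $(C(d),T(d))$ misses a fixed countable dense subset of $\mathcal N$, and so misses $\mathcal N$. On the event $\{C(d)<T(d),\,C(d)\in\mathcal N\}$, the point $C(d)$ is therefore almost surely isolated from the right in $\mathcal N$. There are only countably many such points. Since $G_d^c$ is dominated by the censoring part of $Q_d$, its restriction to $\mathcal N$ is purely atomic. This is the second condition.

*Sufficiency.* The condition at $t=\tau$ gives $\widetilde\Lambda_\psi(\tau)<\infty$. Use $\widetilde\Lambda_\psi$ in (1), extended beyond $\tau$ with unit hazard. Let $F$ be the resulting law of $T(d)$ minus the measure $g_d\,dt$. Then $F$ is nonnegative and atomless, and
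$$F(t,\infty)\ge G_d^c[t,\tau],$$
with strict inequality where $s_d(t)<1$. For $0<u<\|G_d^c\|$, define
$$\bar c(u)=\sup\{t:G_d^c[t,\tau]>u\},\qquad \bar t(u)=\sup\{t:F(t,\infty)>u\}.$$
These maps send Lebesgue measure to $G_d^c$ and to a measure dominated by $F$, respectively.

We have $u\le G_d^c[\bar c(u),\tau]$, strictly for almost every $u$ for which $\bar c(u)$ is an atom. Together with the second condition, this gives $F(\bar c(u),\infty)>u$ for almost every $u$, and hence $\bar t(u)>\bar c(u)$.

Assign the censoring time $\bar c(u)$ to the failure time $\bar t(u)$, and assign $C(d)=\tau$ to all remaining mass of $T(d)$. The resulting law satisfies $Q_d\ge G_d$.

Finally, $s_d(t)$ belongs to $\mathcal C$ as a function of $\psi$. Both conditions are therefore preserved under convex combinations. ∎

## S5 Proof of Proposition 3

In Lemma S2, the atom at $\tau$ served only to make $\Lambda$ finite. In general, $Q_d$ gives no mass to $\{\Lambda(Y)=\infty\}$, so $Q_d\ge G_d$ requires the same of $G_d$. On the complement of this set, the calculation leading to (S2) is unchanged. Necessity follows from (S4).

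Conversely, if $\Lambda_\psi$ is finite almost everywhere under $G_0+G_1$, then $\lambda_\psi=0$ almost everywhere on $\{\Lambda_\psi=\infty\}$. Thus $\Lambda_\psi$ cannot jump to infinity, and it defines a model of the form (1). The censoring laws are constructed as before.

The added requirement is preserved under convex combinations because $\Lambda_\psi(t)\in\mathcal C$. ∎

## S6 Proof of Theorem 3

The closure properties in Section S2 show that $\mu_{d,k+1}\in\mathcal C$. Hence $\widehat{\mathcal I}$ is a closed interval.

**Part (i).** Since $G^B\ge G^0$, Lemma S2 and Theorem 1 give $\Psi_\Gamma\subseteq\mathcal I(G)$. For $\psi\in\mathcal I(G)$, choose a model with $Q_d\ge G_d$. By (S3),
$$a_{dj}\le\theta^d\{\Lambda(t_j)-\Lambda(t_{j-1})\}e^{-\theta^d\Lambda(t_{j-1})}K_d[t_{j-1},\tau],\qquad c_{dj}\le e^{-\theta^d\Lambda(t_{j-1})}K_d(E_j).$$
Induction in (5) gives $\ell_j\le\Lambda(t_j)$ and $\mu_{dj}\le K_d[0,t_j)$ for $j\le k$. One more step gives $\mu_{d,k+1}\le1$.

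**Part (ii).** By passing to almost surely convergent subsequences, we may assume that the estimates are deterministic and that their total error tends to zero. Let $\psi_n\in\widehat{\mathcal I}_n$ and $\theta_n=e^{\psi_n}$. For both $d$,
$$\ell_k\ge\theta_n^{-d}\sum_ja_{dj},\qquad c_{d,k+1}e^{\theta_n^d\ell_k}\le1.$$
As in Section S2, these inequalities show that $\psi_n$ is eventually bounded. It therefore suffices to show that $M(\psi)\le1$ whenever $\psi_n\to\psi$.

For $t\in E_j$, put $L_n(t)=\ell_{j-1}$, $m_{dn}(t)=\mu_{d,j-1}$ and $t^{(n)}=t_{j-1}$. Because $\mu_{d,k+1}\le1$, both $e^{\theta_n^dL_n}$ and $(1-m_{dn})^{-1}$ are at most $1/c_{d,k+1}$, which is eventually bounded.

Replacing the estimates in the sums defined by (5) with their targets therefore changes those sums by $o(1)$. Moreover, the cell averages of $g_d$ converge to $g_d$ in $L^1$ as the mesh tends to zero. Hence
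$$m_{dn}(t)=\int_{[0,t^{(n)})}e^{\theta_n^dL_n}\,dG_d^c+o(1),\qquad \int_{[0,\tau]}e^{\theta_n^dL_n}\,dG_d^c\le1+o(1),$$
$$L_n(t)=\int_0^{t^{(n)}}\max_d\frac{g_d(s)e^{\theta_n^dL_n(s)}}{\theta_n^d\{1-m_{dn}(s)\}}\,ds+o(1).$$
Let $L=\liminf_nL_n$. Since $t^{(n)}\to t$, Fatou's lemma gives
$$\liminf_nm_{dn}\ge m_d[L],\qquad \int_{[0,\tau]}e^{\theta^dL}dG_d^c\le1,\qquad L\ge\mathcal TL.$$
By (S4), $\Lambda_\psi\le L$, and so $M(\psi)\le1$. ∎

## S7 Verification of Example 2

In stratum $X=0$ we have $e_0=e_1=0$. In stratum $X=1$,
$$\|V_1\|=0,\qquad\|V_0\|=2(p-\epsilon),\qquad\overline P_0=(1-\epsilon)F_4,$$
so $e_0=0$ and $e_1=p-\epsilon$. Writing $N=\nu/2-B_1$, the admissible choices of $B$ give exactly the pairs
$$G_0=(1-\eta\epsilon)F_4,\qquad G_1=(1-\eta)o+\eta(\nu-N),\qquad 0\le N\le\nu/2,\quad\|N\|=\epsilon.$$
Put $u=5/6$ and $w=5/7$. Since $u^2\ge3/5$, we have $F_3\le F_5\le2F_3$ on $A_1$. Since $w^2\ge1/2$, we have $F_5\le F_3\le2F_5$ on $A_2$. Thus $(\nu-F_r)_+\le\nu/2$ for $r=3,5$, and
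$$\|(\nu-F_3)_+\|=u^3-u^5<0.177,\qquad\|(\nu-F_5)_+\|=w^3-w^5<0.179 .$$
Both masses are below $\epsilon$, and $\epsilon<p$. For $r=3,5$ we can therefore choose $N$ of mass $\epsilon$ with $(\nu-F_r)_+\le N\le\nu/2$, so that $\nu-N\le F_r$.

Take $\lambda\equiv4$, $\theta=r/4$ and $C(0)=\tau$. Let $C(1)$ equal $\tau$ with probability $\eta$ and $0$ otherwise. Then $Q_0=F_4\ge G_0$ and $Q_1=(1-\eta)o+\eta F_r\ge G_1$. Hence $\log(3/4)$ and $\log(5/4)$ belong to $\Psi_\infty$.

Now suppose that $\theta=1$ is feasible, with common survival function $S$, and put $A=A_1\cup A_2$. The inequality $Q_1\ge G_1$ forces $P\{C(1)>0\}\le\eta$. Therefore
$$\eta\{\nu(A)-\epsilon\}\le Q_1(A)\le\eta\{1-S(t_1)+S(\tau)\}.$$
The inequality $Q_0\ge G_0$ gives
$$S(t_1)\ge(1-\eta\epsilon)u^4,\qquad S(\tau)\le1-(1-\eta\epsilon)(1-w^4).$$
Since $F_4(A)=1-u^4+w^4$, it follows that $\nu(A)-F_4(A)\le\epsilon+2\eta\epsilon=0.1836$. However,
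$$\nu(A)-F_4(A)=(u^4-u^5)+(w^3-w^4)>0.1844 .$$
This contradiction shows that $0\notin\Psi_\infty$. ∎
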